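\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[Thm]{Definition}
\newtheorem{con}{Conjecture}
\newtheorem{summary}{Reduction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On spectral sets in cyclic groups of order $p^nq^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kiss, Malikiosis, Somlai and
Vizer that, for distinct primes $p$ and $q$, all spectral sets in
$\Z_{p^nq^2}$ are tiles. Either the set descends to a proper quotient,
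or a single difference function determines enough about its spectrum
to let us write down a tiling complement. The only tools are Fourier
inversion and the irreducibility of cyclotomic polynomials.
\end{abstract}

\section{Introduction}

This note concerns Fuglede's conjecture in finite cyclic groups. The
conjecture compares two properties of a set: having an orthogonal basis
of exponentials, and tiling the ambient group by translations.

For groups whose order has two prime divisors, the harder direction is
to show that a set with such a basis is a tile. Kiss, Malikiosis,
Somlai and Vizer \cite{KMSV} did this for the orders $p^nq^2$. Their
result has since been extended, in recent preprints to all orders
$p^nq^m$, by considerably longer arguments.

Our contribution is a self-contained proof of their theorem (Theorem
\ref{main}) that takes about two pages. It covers the orders $p^n$ and
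$p^nq$ in the same induction, so it relies on no earlier case of the
conjecture.

\medskip
\textbf{Structure of the paper.} Section \ref{secfug} gives the
background, states the theorem and fixes the notation. In Section
\ref{secred} we dispose of the sets that descend to a quotient. Section
\ref{secprel} collects three elementary lemmas, and Section
\ref{secproof} contains the proof of Theorem \ref{main}.

\section{Fuglede's conjecture}\label{secfug}

In 1974 Fuglede \cite{Fuglede} conjectured that $L^2(\Omega)$ has an
orthogonal basis of exponentials precisely when $\Omega\subset\R^d$
tiles by translations. The first counterexample, for $d\ge5$, is due to
Tao \cite{Tao}, and a preprint of Zhang \cite{Zhang} gives
counterexamples in the plane. The one-dimensional problem is closely
tied to cyclic groups \cite{DL}.

\medskip
\textbf{Cyclic groups.} We write $\xi_d=e^{2\pi i/d}$.

\begin{de}
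A nonempty set $S\subseteq\Z_N$ is \emph{spectral} if, for some
$\La\subseteq\Z_N$, the characters $s\mapsto\xi_N^{\la s}$
$(\la\in\La)$ form an orthogonal basis of $L^2(S)$. We then call
$(S,\La)$ a \emph{spectral pair}. The set $S$ \emph{tiles} $\Z_N$, with
\emph{tiling complement} $T$, if each element of $\Z_N$ equals $s+t$
for exactly one pair $(s,t)\in S\times T$.
\end{de}

\begin{con}\label{conj}
The spectral subsets of $\Z_N$ are exactly its tiles.
\end{con}

For $N=p^nq^m$, every tile of $\Z_N$ is spectral, by the work of Coven
and Meyerowitz \cite{CM} and \L aba \cite{Laba}; see
\cite[Section~3]{MK}. The converse was proved for $p^n$ in \cite{Laba},
for $p^nq$ in \cite{MK} and for $p^nq^2$ in \cite{KMSV}. Malikiosis
\cite{Mal} obtained it whenever $\min(n,m)\le6$, through a study of
minimal counterexamples. Two recent preprints treat all exponents. Song
and Wang \cite{SW} start from the structure theory of \cite{Mal} and
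add an analysis of weighted character projections. Fan and Kiss
\cite{FK} prove a stronger statement about positive definite weak
tilings. For square-free orders see the preprint \cite{TZ}.

We reprove the following result. Its case $m=2$ is the main theorem of
\cite{KMSV}.

\begin{Thm}\label{main}
Let $N=p^nq^m$, where $p\ne q$ are primes, $n\ge0$ and $0\le m\le2$.
Then every spectral subset of $\Z_N$ tiles $\Z_N$.
\end{Thm}

Together with the opposite implication quoted above, this gives:

\begin{cor}
Conjecture \ref{conj} is true for $N=p^nq^2$.
\end{cor}

\textbf{Relation to earlier proofs.} The closest argument is that of
\cite{KMSV}. Lemma \ref{quot} and the statement of Lemma
\ref{special}(a) come from there. So do the counting argument in Claim
2 below, the idea of seeking a difference of order $pq^2$, and the
configuration in Lemma \ref{special}(b). Parts (a) and (b) of Lemma
\ref{delta} are easy forms of the cube rule for vanishing sums of roots
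of unity (see \cite{KMSV,LL}) and of Ma's lemma \cite{Ma}. Our tiling
complements are the standard digit sets of \cite{CM}; they are used in
a similar way in \cite[Section~4]{FKMS}. Lemmas \ref{line} and
\ref{class} are folklore.

The simplification has two sources. First, all the differences of $S$
that we need are read off from one function $\Delta$. This replaces the
decomposition of both $S$ and $\La$ into cosets and the four-case
analysis of \cite{KMSV}. Second, we check the tiling directly, so we
need neither the Coven--Meyerowitz conditions nor an auxiliary spectral
pair. We make no claim for $m\ge3$, where the results of
\cite{FK,Mal,SW} go further than ours.

\medskip
\textbf{Mask polynomials.} For $A\subseteq\Z_N$ let
$A(x)=\sum_{a\in A}x^a$, with exponents in $\{0,\dots,N-1\}$, and for
$d\mid N$ let $A_{v\bmod d}=\{a\in A: a\equiv v \pmod d\}$. Put
\[
Z(A)=\{d : d\mid N,\ A(\xi_d)=0\}.
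\]
The cyclotomic polynomial $\Phi_d$ is monic and irreducible. Hence
$d\in Z(A)$ means that $\Phi_d(x)$ divides $A(x)$ in $\Z[x]$, and then
$A(x)$ vanishes at every root of unity of order $d$. For a prime $r$ we
have $\Phi_{r^i}(1)=r$ $(i\ge1)$ and $\Phi_r(x)=1+x+\dots+x^{r-1}$.
Therefore
\begin{gather}
\text{if $Z(A)$ contains $k$ of the numbers $r,r^2,r^3,\dots$, then
$r^k$ divides $|A|$;}\label{div}\\
\text{if $r\in Z(A)$, then $|A_{v\bmod r}|=|A|/r$ for all $v$.}
\label{equi}
\end{gather}
For a spectral pair $(S,\La)$ the matrix $(\xi_N^{\la s})$ is square
and has orthogonal columns of equal length, so its rows are orthogonal
too. Thus $|S|=|\La|$, and for $\la\ne\la'$ in $\La$ and $s\ne s'$ in
$S$,
\begin{equation}\label{orth}
\ord(\la-\la')\in Z(S),\qquad \ord(s-s')\in Z(\La),
\end{equation}
where $\ord$ denotes the order in $\Z_N$.

\section{Reduction}\label{secred}

\begin{lem}\label{quot}
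Let $r$ be a prime dividing $N$, and suppose that all spectral subsets
of $\Z_{N/r}$ are tiles. Let $(S,\La)$ be a spectral pair in $\Z_N$. If
$\La$ lies in one class mod $r$, or if $S+N/r=S$, then $S$ tiles
$\Z_N$.
\end{lem}

\begin{proof}
Translating $\La$ preserves orthogonality, so let $\La_{0\bmod r}$ be a
largest class of $\La$ mod $r$. The characters it indexes factor
through the projection $\pi:\Z_N\to\Z_{N/r}$. In the first case they
span $L^2(S)$, so $\pi$ is one-to-one on $S$. In the second case $\pi$
is $r$-to-one on $S$, and there are at least $|S|/r$ of these
characters. Either way we obtain at least $|\pi(S)|$ pairwise
orthogonal characters on $\pi(S)$. Hence $\pi(S)$ is spectral, and it
has a tiling complement $T'$ in $\Z_{N/r}$. A tiling complement of $S$
is $\pi^{-1}(T')$ in the first case, and any set that $\pi$ maps
bijectively onto $T'$ in the second.
\end{proof}

We prove Theorem \ref{main} by induction on $N$, so Lemma \ref{quot}
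allows the following.

\begin{summary}\label{red}
We may assume that, for each prime $r\mid N$, the set $\La$ meets at
least two classes mod $r$, and $S+N/r\ne S$.
\end{summary}

\section{Preliminary lemmas}\label{secprel}

\begin{lem}\label{line}
Let $a,b\mid N$. If any two elements of $A\subseteq\Z_N$ are congruent
mod $a$ or mod $b$, then $A$ lies in one class mod $a$ or in one class
mod $b$.
\end{lem}

\begin{proof}
Suppose $x,y\in A$ are incongruent mod $a$. Then $x\equiv y\pmod b$.
Each element of $A$ is incongruent mod $a$ to one of $x,y$, so it is
congruent to both mod $b$.
\end{proof}

\begin{lem}\label{class}
Let $\La\subseteq\Z_{p^nq^2}$ with $p^iq^2\in Z(\La)$ for some
$i\ge0$, and let $B$ be one of the sets $\La_{v\bmod q}$.
\begin{enumerate}[(a)]
\item If $B$ lies in one class mod $q^2$, then $B(\xi_{p^i})=0$.
\item If $B$ lies in one class mod $p^i$, then $B(\xi_{q^2})=0$.
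\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega=\xi_{p^i}\xi_{q^2}$. For every integer $t$ the root
$\omega\xi_q^t=\xi_{p^i}\xi_{q^2}^{1+tq}$ has order $p^iq^2$, so
\[
0=\La(\omega\xi_q^t)=\sum_{v=0}^{q-1}\xi_q^{tv}\La_{v\bmod q}(\omega).
\]
Fourier inversion on $\Z_q$ gives
$B(\omega)=\sum_{b\in B}\xi_{p^i}^b\xi_{q^2}^b=0$. In either case one
of the two factors in this sum does not depend on $b$.
\end{proof}

\begin{lem}\label{delta}
Let $N=p^nq^m$ with $n,m\ge1$, let $S\subseteq\Z_N$, and define
$\Delta:\Z_N\to\{-1,0,1\}$ by
\[
\Delta(z)=1_S(z)-1_S(z+N/p).
\]
\begin{enumerate}[(a)]
\item If $N\in Z(S)$, then $\Delta$ has period $N/q$.
\item If $m=2$ and $N,N/q\in Z(S)$, then $\Delta$ has period $N/q^2$.
\item If $p^n\in Z(S)$, then $\Delta$ sums to zero over each class mod
$p^n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Fourier inversion,
\[
\Delta(z)=\frac1N\sum_{\omega^N=1}S(\omega)\,(1-\omega^{-N/p})\,\omega^{-z}.
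\]
The term indexed by $\omega$ vanishes unless $\omega$ has order
$p^nq^j$ for some $j$ with $p^nq^j\notin Z(S)$. In that case
$z\mapsto\omega^{-z}$ has period $p^nq^j$, and if $j\ge1$ it sums to
zero over each class mod $p^n$. All three statements follow.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We begin with two situations in which a complement can be written down.

\begin{lem}\label{special}
Let $(S,\La)$ be a spectral pair in $\Z_N$, where $N=p^nq^m$ and
$n,m\ge0$. Then $S$ tiles $\Z_N$ in each of the following cases:
\begin{enumerate}[(a)]
\item $q^m$ divides $|S|$;
\item $m=2$, $q$ divides $|S|$, and every $\La_{v\bmod q}$ lies in one
class mod $q^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\{1\le i\le n: p^i\notin Z(\La)\}$. By \eqref{div}, $p^{n-|E|}$
divides $|\La|=|S|$. Put
\[
T_0=\Big\{\sum_{i\in E}a_i\,\frac N{p^i}\ :\ 0\le a_i<p\Big\}.
\]
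The difference of two such sums with different digits has order $p^i$,
where $i\in E$ is the largest index at which the digits differ. In
particular $|T_0|=p^{|E|}$. Take
\[
T=T_0\ \text{ in case (a)},\qquad
T=T_0+\{cN/q^2:0\le c<q\}\ \text{ in case (b)}.
\]
In both cases $|S||T|\ge N$, so it is enough to show that the sums
$s+t$ are distinct. By \eqref{orth}, this holds if no nonzero element
of $T-T$ has its order in $Z(\La)$.

The orders that occur are $p^i$ with $i\in E$ and, in case (b), also
$p^iq^2$ with $i\in E\cup\{0\}$. The former are not in $Z(\La)$, by the
definition of $E$. If one of the latter were in $Z(\La)$, then summing
Lemma \ref{class}(a) over $v$ would give $\La(\xi_{p^i})=0$. This is
false for $i\in E\cup\{0\}$.
\end{proof}

Now let $(S,\La)$ be a spectral pair in $\Z_N$, with $N$ as in Theorem
\ref{main}. If $m=0$, Lemma \ref{special}(a) applies. If $n=0$, it
applies with the two primes exchanged. So let $n,m\ge1$, and assume
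Reduction \ref{red}.

By Lemma \ref{line}, some two elements of $\La$ are incongruent both
mod $p$ and mod $q$. Their difference has order $N$, so $N\in Z(S)$.
Since $S+N/p\ne S$, we can fix a point $z$ with
\[
\Delta(z)=1 .
\]
Lemma \ref{delta}(a) gives $\Delta(z+N/q)=1$ as well. Thus $z$ and
$z+N/q$ belong to $S$, and $q\in Z(\La)$ by \eqref{orth}. This
reasoning is symmetric in the two primes, so also $p\in Z(\La)$. By
\eqref{equi},
\begin{equation}\label{sizes}
|\La_{u\bmod p}|=|S|/p,\qquad |\La_{v\bmod q}|=|S|/q
\qquad\text{for all $u,v$.}
\end{equation}
In particular $q$ divides $|S|$. In view of Lemma \ref{special}(a), we
may assume that $m=2$ and that $q^2$ does not divide $|S|$.

\medskip
\noindent\textbf{Claim 1.} \emph{Each $\La_{v\bmod q}$ lies in one
class mod $p$ or in one class mod $q^2$.}

\begin{proof}
Since $q\in Z(\La)$ and $q^2$ does not divide $|\La|$, we have
$q^2\notin Z(\La)$ by \eqref{div}. Hence $z+N/q^2\notin S$ by
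\eqref{orth}, and so $\Delta(z+N/q^2)\ne\Delta(z)$. Lemma
\ref{delta}(b) shows that $N/q\notin Z(S)$. If two elements of
$\La_{v\bmod q}$ were incongruent both mod $p$ and mod $q^2$, their
difference would have order $N/q$, contrary to \eqref{orth}. Now apply
Lemma \ref{line}.
\end{proof}

\noindent\textbf{Claim 2.} \emph{$pq^2\in Z(\La)$.}

\begin{proof}
If every $\La_{v\bmod q}$ lay in one class mod $p$, then
$\La_{0\bmod p}$ would be a union of some of these sets. By
\eqref{sizes} this would force $p\mid q$. So some $\La_{v\bmod q}$
contains two elements that are incongruent mod $p$, and by Claim 1 they
are congruent mod $q^2$. Their difference has order $p^n$, whence
$p^n\in Z(S)$.

By Lemma \ref{delta}(c) there is a point $z'\equiv z\pmod{p^n}$ with
$\Delta(z')=-1$. As $\Delta$ has period $N/q$, the difference $z'-z$ is
not a multiple of $N/q$, so it has order $q^2$. The points $z$ and
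$z'+N/p$ of $S$ therefore differ by an element of order $pq^2$, and
\eqref{orth} proves the claim.
\end{proof}

Suppose that some $B=\La_{v\bmod q}$ lies in one class mod $p$. Claim 2
and Lemma \ref{class}(b) give $B(\xi_{q^2})=0$. By \eqref{div}, $q$
then divides $|B|=|S|/q$, contrary to our assumption. Hence, by Claim
1, every $\La_{v\bmod q}$ lies in one class mod $q^2$, and $S$ tiles
$\Z_N$ by Lemma \ref{special}(b). \qed

\begin{thebibliography}{99}

\bibitem{CM} E. M. Coven, A. Meyerowitz. Tiling the integers with
translates of one finite set. \textit{J. Algebra}, \textbf{212}(1),
161--174, 1999.

\bibitem{DL} D. E. Dutkay, C.-K. Lai. Some reductions of the spectral
set conjecture to integers. \textit{Math. Proc. Cambridge Philos.
Soc.}, \textbf{156}(1), 123--135, 2014.

\bibitem{FKMS} T. Fallon, G. Kiss, A. Mayeli, G. Somlai. Spectral tile
direction in the group $\Z_{p^2}\times\Z_{q^2}\times\Z_r$. Preprint,
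arXiv:2308.16277.

\bibitem{FK} S. Fan, G. Kiss. Positive-definite weak tilings in cyclic
groups. Preprint, arXiv:2612.15147, 2026.

\bibitem{Fuglede} B. Fuglede. Commuting self-adjoint partial
differential operators and a group theoretic problem. \textit{J. Funct.
Anal.}, \textbf{16}(1), 101--121, 1974.

\bibitem{KMSV} G. Kiss, R. D. Malikiosis, G. Somlai, M. Vizer. On the
discrete Fuglede and Pompeiu problems. \textit{Analysis \& PDE},
\textbf{13}(3), 765--788, 2020. arXiv:1807.02844.

\bibitem{Laba} I. \L aba. The spectral set conjecture and
multiplicative properties of roots of polynomials. \textit{J. London
Math. Soc.}, \textbf{65}(3), 661--671, 2002.

\bibitem{LL} T. Y. Lam, K. H. Leung. On vanishing sums of roots of
unity. \textit{J. Algebra}, \textbf{224}, 91--109, 2000.

\bibitem{Ma} S. L. Ma. Polynomial addition sets. Ph.D. thesis,
University of Hong Kong, 1985.

\bibitem{Mal} R. D. Malikiosis. On the structure of spectral and tiling
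subsets of cyclic groups. \textit{Forum Math. Sigma}, \textbf{10},
2022. arXiv:2005.05800.

\bibitem{MK} R. D. Malikiosis, M. N. Kolountzakis. Fuglede's conjecture
on cyclic groups of order $p^nq$. \textit{Discrete Analysis}, 2017:12.

\bibitem{SW} Z.-J. Song, W.-J. Wang. Fuglede's conjecture holds on
$\Z_{p^aq^b}$. Preprint, arXiv:2611.38476, 2026.

\bibitem{TZ} H. Tan, Y. Zhang. Fuglede's conjecture for cyclic groups
of square-free order. Preprint, arXiv:2610.02218, 2026.

\bibitem{Tao} T. Tao. Fuglede's conjecture is false in 5 and higher
dimensions. \textit{Math. Res. Lett.}, \textbf{11}(2), 251--258, 2004.

\bibitem{Zhang} T. Zhang. Both directions of Fuglede's conjecture fail
in dimension two. Preprint, arXiv:2607.15632, 2026.

\end{thebibliography}
\end{document}
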